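\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Atyp}{Atyp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Qa}{\mathbb{Q}^{\mathrm{alg}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\spc}[1]{\langle\langle #1\rangle\rangle}

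\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[MZPD beyond strongly atypical components]{Modular Zilber--Pink with Derivatives beyond strongly atypical components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pila's Modular Zilber--Pink with Derivatives (MZPD) conjecture concerns atypical intersections of a variety $V\subseteq\C^{3n}$ with the special varieties attached to $J=(j,j',j'')$. Aslanyan proved it for components that meet the image of $J$ in analytic sets without constant coordinates. For arbitrary $V$ we remove the condition involving the image of $J$, and we allow constant coordinates that are transcendental, are singular moduli, or lie in finitely many Hecke orbits. In fact we only need a polynomial bound for the isogenies between constant algebraic non-CM coordinates, together with the independence of CM periods when several CM fields occur. We also prove the functional form of MZPD with no broadness assumption. Finally, we bound the heights of the $2$-jets of modular curves lying on a fixed curve, and deduce that the period conjecture for products of elliptic curves implies the full MZPD conjecture in dimension at most three.
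\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Modular Zilber--Pink}

Let $j:\h\to\C$ be the modular function and let $\Phi_N$ be the modular polynomials. Two numbers are \emph{modularly related} if they satisfy some equation $\Phi_N=0$, and the classes of this relation are the \emph{Hecke orbits}. The values of $j$ at quadratic points are the \emph{singular moduli}.

A non-empty subset $U\subseteq \h^n$ is $\h$-\emph{special} if it is cut out by equations $z_i=gz_k$ with $g\in\GL_2^+(\Q)$ and $z_i=\tau$ with $\tau$ quadratic. Its image $j(U)\subseteq\C^n$ is called $j$-\emph{special}. For varieties $V,T\subseteq\C^m$, an irreducible component $X$ of $V\cap T$ is \emph{atypical} if
\[ \dim X>\dim V+\dim T-m. \]

The Modular Zilber--Pink conjecture (MZP) predicts that, for $V\subseteq \C^n$, finitely many proper $j$-special varieties contain all atypical components of the intersections of $V$ with $j$-special varieties. Pila and Tsimerman \cite{PT} proved this for components without constant coordinates. Aslanyan \cite{Asl21} allowed constants that are singular moduli or lie in finitely many Hecke orbits, and transcendental constants are studied in \cite{Pil17,PS,AEF}. Habegger and Pila \cite{HP16} reduced MZP to a lower bound for Galois orbits. Papas \cite{Pap} has recently settled the case of curves in $\C^3$. The general case is open.

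\subsection{Modular Zilber--Pink with Derivatives}

Much less is known once derivatives are included. Put $J=(j,j',j'')$ and apply it coordinatewise to get a map $\h^n\to\C^{3n}$. We write $y_i,y_i',y_i''$ for the coordinates of $\C^{3n}$ and $\pr_j$ for the projection to $(y_1,\dots,y_n)$.

\begin{definition}
A $J$-\emph{special} variety is the Zariski closure $\spc{U}$ over $\Qa$ of a set $J(U)$, with $U$ an $\h$-special set. For $V\subseteq\C^{3n}$, the union of the atypical components of all intersections $V\cap\spc{U}$ is denoted by $\Atyp_J(V)$.
\end{definition}

\begin{conjecture}[Pila, MZPD; see \cite{Asl22}]\label{MZPD}
Given $V\subseteq\C^{3n}$, there are proper $\h$-special sets $U_1,\dots,U_r\subsetneq\h^n$ with
\[ \Atyp_J(V)\cap J(\h^n)\subseteq\bigcup_{l=1}^r\ \bigcup_{\gamma\in\SL_2(\Z)^n}\spc{\gamma U_l}. \]
\end{conjecture}

Equivalently, $\pr_j$ maps the left-hand side into finitely many proper $j$-special varieties. Varieties of the form $V_0\times\C^{2n}$ show that MZPD implies MZP. The main general result so far is the following.

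\begin{theorem}[Weak MZPD, Aslanyan \cite{Asl22}]\label{weak}
Conjecture \ref{MZPD} holds if $\Atyp_J(V)$ is replaced by the union of those atypical components $X$ for which no $y_i$ is constant on any analytic component of $X\cap J(\h^n)$.
\end{theorem}

The functions $j,j',j''$ are algebraically independent. So this theorem only gives information on components that dominate every factor $\C^3$, and it is empty when $\dim V\le2$. The functional version in \cite{Asl22} has a similar hypothesis, called strong D-broadness. See \cite{Asl24,Ete} for related statements.

On the arithmetic side, Spence \cite{Spe} proved the Andr\'e--Oort case of MZPD for special points satisfying the following condition.

\begin{definition}[cf.\ \cite{Spe}]
Among the constant coordinates $\tau$ of $U$ with $j'(\tau)\ne0$, choose one in each quadratic field that occurs. We call $\spc U$ \emph{$j'$-generic} if the values of $j'$ at the chosen points are algebraically independent.
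\end{definition}

This condition pins down the Zariski closure $\spc U$. It holds whenever at most one quadratic field occurs. Indeed, $j'(\tau)$ is an algebraic multiple of $\omega^2/\pi$ for a CM period $\omega$, and $\omega$ and $\pi$ are algebraically independent \cite{Chu}. Spence conjectured that it always holds. Through the Chowla--Selberg formula, his conjecture follows from a rank formula for Gamma values that has just been announced on the basis of work of OpenAI; see \cite{Xia} and \cite[\S1.1 and \S3]{Wan}. We do not rely on those preprints, so we keep the condition in our statements.

\subsection{Main results}

\begin{definition}\label{def-tame}
Let $A\geq1$, and let $X\subseteq\C^{3n}$ be irreducible.
\begin{itemize}[leftmargin=0.5cm]
\item A set of complex numbers is $A$-\emph{tame} if, whenever two of its elements $u,v$ are algebraic, are not singular moduli, and satisfy $\Phi_N(u,v)=0$, we have
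\begin{equation}\label{eq-tame} N\le A\,[\Q(u,v):\Q]^A. \end{equation}
\item $X$ is $A$-\emph{tame} if the values of those $y_i$ that are constant on $X$ form an $A$-tame set.
\item $X$ is \emph{non-degenerate} if no $y_i'$ vanishes identically on $X$.
\end{itemize}
\end{definition}

\begin{theorem}[Tame MZPD]\label{main}
Let $K\subseteq\C$ be a finitely generated field and let $n,\delta,A\ge1$. There is a finite collection $\Sigma$ of proper $j$-special subvarieties of $\C^n$ with the following property. Let $V\subseteq\C^{3n}$ be defined over $K$ by equations of degree at most $\delta$, and let $T$ be a $j'$-generic $J$-special variety. If $X$ is a non-degenerate $A$-tame atypical component of $V\cap T$, then $\pr_jX$ lies in a member of $\Sigma$.
\end{theorem}

The set $J(\h^n)$ does not appear here. Non-degeneracy is then necessary: the plane $\bar y'=\bar y''=0$ in $\C^6$ meets $\spc{\{z_2=Nz_1\}}$ atypically along the curve $\Phi_N=0$, for every $N$. It costs nothing in Conjecture \ref{MZPD}, since $j'$ vanishes only where $j\in\{0,1728\}$.

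If no $y_i$ is constant on $X$, then tameness and $j'$-genericity are automatic. Thus Theorem \ref{main} contains Theorem \ref{weak}. It also covers many components with constant coordinates.

\begin{corollary}\label{cor-classes}
Fix a finite union $\Xi$ of Hecke orbits and $M\geq1$. In Theorem \ref{main} one may replace $A$ by $(\Xi,M)$, and tameness by the requirement that each $y_i$ which is constant on $X$ has one of these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item it is transcendental;
\item it is a singular modulus;
\item it lies in $\Xi$;
\item it is algebraic, of logarithmic height at most $M[\Q(y_i):\Q]^M$;
\item it is not modularly related to any constant $y_k$ with $k\neq i$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor-full}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item Suppose that for all $i<k$ the projection of $V$ to the $(y_i,y_k)$-plane lies in an irreducible curve which is not defined over $\Qa$, or whose equation has different degrees in the two variables. Then Conjecture \ref{MZPD} holds for $V$.
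\item If $\Qa$ is $A$-tame for some $A$, and all $J$-special varieties are $j'$-generic, then Conjecture \ref{MZPD} holds for every $V$.
\end{enumerate}
\end{corollary}

Part (i) is unconditional and includes varieties of every dimension up to $2n+1$. The first hypothesis of (ii) is a uniform polynomial isogeny estimate for non-CM elliptic curves, which is an open problem.

Next we turn to the functional setting. For $f\in\PGL_2(\C)$ put $J_f=(j\circ f,(j\circ f)',(j\circ f)'')$. Following \cite[\S7.1]{Asl22}, a D-\emph{special} variety is the Zariski closure over $\C$ of a set
\[ \big\{\big(J_{f_1}(f_1^{-1}z_1),\dots,J_{f_n}(f_n^{-1}z_n)\big): z\in U,\ f_i^{-1}z_i\neq\infty\big\}, \]
where $U$ is $\h$-special without constant coordinates and the $f_i$ are arbitrary.

\begin{theorem}[Functional MZPD without broadness]\label{functional}
For all $n,\delta\geq 1$ there is a finite collection $\Sigma$ of proper $j$-special subvarieties of $\C^n$ with the following property. Let $V\subseteq\C^{3n}$ be defined by equations of degree at most $\delta$, and let $T$ be D-special. If $X$ is a non-degenerate atypical component of $V\cap T$ on which no $y_i$ is constant, then $\pr_jX$ lies in a member of $\Sigma$.
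\end{theorem}

We do not prove Conjecture \ref{MZPD} in general, as removing tameness from Theorem \ref{main} would settle the remaining cases of MZP. In small dimension, however, we can derive tameness from the following transcendence statement.

\begin{conjecture}\label{period}
Let $z_1,\dots,z_m\in\h$ lie in distinct $\GL_2^+(\Q)$-orbits, with $j(z_i)\in\Qa\setminus\{0,1728\}$. Then the numbers $j'(z_i)$, together with $z_i$ and $j''(z_i)$ for the non-quadratic $z_i$, are algebraically independent.
\end{conjecture}

These numbers and $\pi$ generate the field of periods of the corresponding product of elliptic curves, up to algebraic extensions. So Conjecture \ref{period} follows from Grothendieck's period conjecture for such products.

\begin{theorem}\label{threefolds}
Assume Conjecture \ref{period}. Then Conjecture \ref{MZPD} holds for every $V\subseteq\C^{3n}$ of dimension at most $3$. More generally, it holds whenever the projection of $V$ to each product of two of the factors $\C^3$ has dimension at most $3$.
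\end{theorem}

The main step towards this theorem is an unconditional height bound, Proposition \ref{height}.

Let us describe the method. We regard $\C^3$ as a space of $2$-jets, uniformised by an open subset of $\PGL_2(\C)$. This classical viewpoint also underlies \cite{BCFN}. Up to a reparametrisation of jets, special varieties become images of cosets of finitely many subgroups. We move the reparametrisation onto $V$, which leaves a condition that is both definable and Galois invariant. Spence's notion of adjacency \cite{Spe} serves the same purpose for special points. We then count conjugates by the Pila--Zannier strategy, along the lines of Habegger and Pila \cite{HP16}. The induction through loci of large fibres is similar to that of \cite{Asl21}. Theorems \ref{main} and \ref{functional} both follow from the resulting estimate, Theorem \ref{counting}.

\subsection*{Notation and conventions}
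\begin{itemize}[leftmargin=0.5cm]
\item Varieties are identified with their complex points and may be reducible. We write $\dim_x$ for local dimension, $\td$ for transcendence degree, and $\hgt$ for the absolute logarithmic Weil height.
\item For $I\subseteq\{1,\dots,n\}$, a subscript $I$ denotes projection to the factors indexed by $I$.
\item $\cF$ is the standard closed fundamental domain of $\SL_2(\Z)$.
\item Definable means definable in $\mathbb{R}_{\mathrm{an},\exp}$. This structure is o-minimal and has analytic cell decomposition \cite{DM}. By the $q$-expansion, $J$ is definable on a neighbourhood of $\cF$.
\end{itemize}

\section{Background on the $j$-function}

\subsection{Jets}

Put $Y=\C\setminus\{0,1728\}$ and $B=Y\times\C^\times\times\C$. We view $B^n$ as an open subset of $\C^{3n}$. For a holomorphic germ $f$ at $0$ write $\jet(f)=(f(0),f'(0),f''(0))$.

Let $G=\PGL_2(\C)$, and let $G_\Q$ be the image of $\GL_2^+(\Q)$. The \emph{level} of $g\in G_\Q$ is the determinant of a primitive integer matrix representing it. Let $L\subseteq G$ be the stabiliser of $0$, and let $L_0\subseteq L$ consist of the maps $[s]:x\mapsto sx$. The rule $\jet(f)\ell=\jet(f\circ\ell)$ is an algebraic action of $L$ on $B$, defined over $\Q$. It is simply transitive on each fibre $B_y$ of $B\to Y$. A biholomorphic germ $\psi$ acts on jets by $\psi_*\jet(f)=\jet(\psi\circ f)$, and this commutes with $L$.

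Let $\Omega=\{h\in G: h(0)\in j^{-1}(Y)\}$ and define
\[ \cJ:\Omega\to B,\qquad \cJ(h)=\jet(j\circ h). \]
This is a surjective local biholomorphism whose fibres are the left $\PSL_2(\Z)$-orbits. With $t_z:x\mapsto x+z$ we have
\begin{equation}\label{eq-J}
\cJ(t_z)=J(z),\qquad \cJ(h\ell)=\cJ(h)\ell\quad(\ell\in L).
\end{equation}
Hence $\cJ(h)=J(z)\cdot t_z^{-1}h$ for $z=h(0)$. In particular, $\cJ$ restricts to an algebraic isomorphism from $\{h:h(0)=z\}$ onto $B_{j(z)}$.

Each function $f=j\circ h$ satisfies the differential equation
\begin{equation}\label{eq-ODE}
\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2+\frac{f^2-1968f+2654208}{2f^2(f-1728)^2}\,f'^2=0 .
\end{equation}

\subsection{Hecke germs}

A \emph{Hecke germ of level $N$} at $y\in Y$ is a holomorphic germ $\psi$ at $y$ with $\psi(y)\in Y$ and $\Phi_N(w,\psi(w))=0$ identically. Given $z_1,z_2$ with $j(z_1)=y$ and $j(z_2)=\psi(y)$, there is a unique $g\in G_\Q$ with $gz_1=z_2$ and $\psi\circ j=j\circ g$ near $z_1$, and it has level $N$. Conversely, every $g\in G_\Q$ with $gz_1=z_2$ defines a Hecke germ. We have $\psi_*\cJ(h)=\cJ(gh)$ for $h(0)$ near $z_1$.

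Applying $\sigma\in\Aut(\C)$ to Taylor coefficients turns $\psi$ into a Hecke germ $\psi^\sigma$ at $\sigma y$ of the same level. There are finitely many Hecke germs of a given level at $y$. So their coefficients are algebraic when $y$ is.

For $\tau\in\h$ let $m_\tau=\left(\begin{smallmatrix}\bar\tau&\tau\\1&1\end{smallmatrix}\right)$, which sends $0,\infty$ to $\tau,\bar\tau$. The next lemma is a geometric form of a result of Masser \cite[Appendix]{Mas} on almost holomorphic modular functions.

\begin{lemma}\label{CM-curve}
Let $y=j(\tau)\in Y$ be a singular modulus. The closed curve $Q_y=\cJ(m_\tau L_0)\subseteq B_y$ depends only on $y$, and $\sigma(Q_y)=Q_{\sigma y}$ for every $\sigma\in\Aut(\C)$.
\end{lemma}
\begin{proof}
Let $a\tau^2+b\tau+c=0$ with integers $a\neq0,b,c$. Then $r=m_\tau[-1]m_\tau^{-1}$ is represented by $\left(\begin{smallmatrix}-b&-2c\\2a&b\end{smallmatrix}\right)$, so $r\in G_\Q$. A real M\"obius map fixing $\tau$ is determined by its derivative at $\tau$. Hence $r$ defines the unique Hecke germ $\iota$ at $y$ with $\iota(y)=y$ and $\iota'(y)=-1$.

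For $h(0)=\tau$, the equation $\iota_*\cJ(h)=\cJ(h)[-1]$ means $rh=h[-1]$. This says that $m_\tau^{-1}h\in L$ commutes with $[-1]$, that is, lies in $L_0$. Thus $Q_y=\{q\in B_y:\iota_*q=q[-1]\}$, and both claims follow from the uniqueness of $\iota$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 5.2]{HP12}}]\label{entries}
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be an integer matrix of determinant $N>0$, and let $z\in\h$. Then $c^2\im(z)\im(gz)\le N$. If $z,gz\in\cF$, the entries of $g$ are $O(N^2)$.
\end{lemma}
\begin{proof}
The first claim follows from $|cz+d|^2\im(gz)=N\im(z)$. Let $z,gz\in\cF$. If $c=0$, then $ad=N$, and taking real parts gives $|b|\le(|a|+|d|)/2$. If $c\neq0$, the first claim gives $|cz|\ll N$, and then $|cz+d|\ll N$. So $|c|,|d|\ll N$. The adjugate matrix gives $|a|\ll N$, and $b=(ad-N)/c$.
\end{proof}

\subsection{Galois orbits}

If $u,v$ are modularly related and are not singular moduli, then $\Phi_N(u,v)=0$ for exactly one $N=N(u,v)$. It is the least degree of an isogeny between the corresponding elliptic curves.

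\begin{theorem}[{\cite{MW}, \cite[Th\'eor\`eme 1.4]{GR}}]\label{isogeny}
There is an absolute constant $\kappa$ such that, for algebraic $u,v$ as above,
\[ N(u,v)\le\kappa\big([\Q(u,v):\Q]\max(1,\hgt u)\big)^\kappa. \]
\end{theorem}

\begin{lemma}\label{tame-examples}
Let $u,v$ be algebraic, modularly related, and not singular moduli.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item If $\hgt u\le M\big([\Q(u,v):\Q]^M+\log N(u,v)\big)$, then \eqref{eq-tame} holds with $A$ depending only on $M$.
\item If $u$ lies in the Hecke orbit of $u_0$, then \eqref{eq-tame} holds with $A$ depending only on $u_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Theorem \ref{isogeny} and absorb the power of $\log N$ into the left-hand side. For (ii), use $N(u,v)\le N(u_0,u)N(u_0,v)$ and apply Theorem \ref{isogeny} to each factor.
\end{proof}

The \emph{complexity} $\Delta(y)$ of $y\in\C^n$ is the maximum of $1$, the absolute discriminants of the singular moduli among the $y_i$, and those numbers $N(y_i,y_k)$ that are defined. It is invariant under $\Aut(\C)$.

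\begin{lemma}\label{LGO}
Let $K\subseteq\C$ be finitely generated and let $A\ge1$. There is a constant $c$ such that $\Delta(y)\le c[K(y):K]^c$ for every tuple $y$ algebraic over $K$ whose coordinates form an $A$-tame set.
\end{lemma}
\begin{proof}
For a tuple $u$ of algebraic numbers, $[\Q(u):\Q]\le[K\cap\Qa:\Q]\,[K(u):K]$. So Siegel's lower bound for class numbers controls the discriminants, and tameness controls $N(y_i,y_k)$ for algebraic pairs.

For a transcendental pair the bound is due to Pila \cite[Lemma 7.3]{Pil17}, whose argument we recall. Put $N=N(y_i,y_k)$ and fix a transcendence basis $t_1,\dots,t_r$ of $K$. A variety with function field $\Qa(t,y_i,y_k)$ dominates $X_0(N)$, and covers $\mathbb{P}^r$ with degree $e\ll_K[K(y):K]$. Restricting to a general line shows that $X_0(N)$ has gonality at most $e$. This gonality is $\gg N$ by \cite{Abr}.
\end{proof}

\section{Special varieties}

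\subsection{Special and atypical points}

\begin{definition}
Partition $\{1,\dots,n\}$ into sets called $j$-\emph{blocks}, and mark some of them. For each $j$-block $P$, take the diagonal copy in $G^P$ of $L_0$ if $P$ is marked, and of $G$ if it is not. The product $H\subseteq G^n$ of these groups is called a \emph{type}.

Let $h\in\Omega^n$, $p=\cJ(h)$ and $y=\pr_jp$.
\begin{itemize}[leftmargin=0.5cm]
\item The point $p$ is $H$-\emph{special} if two conditions hold. First, $h_ih_k^{-1}\in G_\Q$ whenever $i,k$ lie in one $j$-block. Second, $y_i$ is a singular modulus and $p_i\in Q_{y_i}$ whenever $i$ lies in a marked $j$-block.
\item The point $p$ is $H$-\emph{atypical} for a closed subvariety $V\subseteq B^n$ if $p\in V$ and
\begin{equation}\label{eq-atyp}
\dim_h\big(hH\cap\cJ^{-1}(V)\big)>\dim V+\dim H-3n.
\end{equation}
\end{itemize}
\end{definition}

There are finitely many types for each $n$. Each projection $H_I$ is a type, and $p_I$ is $H_I$-special when $p$ is $H$-special. No point is $G^n$-atypical.

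\begin{lemma}\label{invariance}
The germ at $1$ of the map $H\to B^n$, $u\mapsto\cJ(hu)$, depends only on $p$, and hence so does \eqref{eq-atyp}. If $\sigma\in\Aut(\C)$ preserves $V$, then $p$ is $H$-atypical for $V$ if and only if $\sigma p$ is.
\end{lemma}
\begin{proof}
By \eqref{eq-ODE}, each Taylor coefficient of $j\circ h_i$ at $0$ is the value at $p_i$ of a universal regular function on $B$ defined over $\Q$. Take algebraic local coordinates over $\Q$ on $H$ at $1$. Since $\cJ(h_iu_i)=\jet(j\circ h_i\circ u_i)$, the Taylor coefficients of $u\mapsto\cJ(hu)$ are likewise universal functions of $p$ over $\Q$. The left-hand side of \eqref{eq-atyp} is the Krull dimension of the formal power series ring modulo the pull-back of the ideal of $V$. Applying $\sigma$ to coefficients preserves this dimension.
\end{proof}

\subsection{The structure of special varieties}

The next proposition refines the description by $j$-blocks in \cite[\S6]{Asl22}.

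\begin{proposition}\label{structure}
Let $T$ be D-special, or $J$-special and $j'$-generic, and suppose that $T$ meets $B^n$. There are a type $H$ and closed subvarieties $S\subseteq B^n$ and $\Lambda\subseteq L^n$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item $T\cap B^n=S\Lambda$ and $\dim T=\dim H+\dim\Lambda$.
\item $S$ is defined over $\Qa$. Each point $\cJ(h)$ of $S$ is $H$-special, and the germ of $S$ there is the image of the germ of $hH$ at $h$.
\item $\Lambda$ is defined by equations of degree bounded in terms of $n$. In the $J$-special case it is defined over a number field of degree at most $2^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Up to the order of coordinates, the underlying $\h$-special set is a product of a quadratic point and of curves $\{(g_1z,\dots,g_kz):z\in\h\}$, where $g_i\in G_\Q$ and $g_1=1$. We treat the factors separately and take products.

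\emph{A curve factor} gives an unmarked $j$-block. Put $f_i=1$ in the $J$-special case, and in both cases put
\[ a_i=f_i^{-1}g_if_1,\qquad \ell_i(x)=t_x^{-1}a_i^{-1}t_{a_ix}\in L. \]
Note that $\ell_1=1$. By \eqref{eq-J}, we need the Zariski closure of the analytic curve with coordinates
\begin{equation}\label{eq-curve}
J_{f_i}(a_ix)=\cJ(f_it_{a_ix})=\cJ(g_if_1t_x)\,\ell_i(x),\qquad i=1,\dots,k.
\end{equation}
Let $\Lambda$ be the closure in $L^k$ of the image of the rational map $x\mapsto(\ell_i(x))_i$. It is a point or an irreducible curve of bounded degree. In the $J$-special case it is defined over $\Q$.

Let $C$ be the quotient of $\{z:j(g_iz)\in Y\text{ for all }i\}$ by $\bigcap_i g_i^{-1}\PSL_2(\Z)g_i$. This is a smooth irreducible curve over $\Qa$. The functions $j(g_iz)$ give \'etale maps $\nu_i:C\to Y$, and $\nu=(\nu_i):C\to Y^k$ is finite. Let $B_C$ be the irreducible threefold of $2$-jets of biholomorphic germs $(\C,0)\to C$. The map
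\[ B_C\times(\{1\}\times L^{k-1})\to B^k,\qquad(\xi,\ell)\mapsto(\nu_{i*}\xi\cdot\ell_i)_i, \]
is the base change of $\nu$ along $B^k\to Y^k$, so it is finite.

Let $S$ be the image of $B_C\times\{1\}$. It consists of the points $(\cJ(g_ih))_i$, and each of its branches is obtained by varying $h$ locally. By Lemma \ref{invariance} it satisfies (ii). The image $S\Lambda$ of $B_C\times\Lambda$ is closed and irreducible of dimension $3+\dim\Lambda$.

The functions $z,j,j',j''$ are algebraically independent over $\C$ \cite{Mah}. Hence the curve $x\mapsto(\cJ(f_1t_x),\ell(x))$ is Zariski dense in $B\times\Lambda$. Its lift to $B_C\times\Lambda$ is therefore dense, and so \eqref{eq-curve} is dense in $S\Lambda$ over $\C$. In the $J$-special case this closure is already defined over $\Qa$.

\emph{The quadratic point} gives one marked $j$-block for each quadratic field. The coordinates in one field can be written as $\tau_i=g_i\tau$ with $g_i\in G_\Q$ and $g_1=1$. We have $j(\tau_i)\in Y$, since $T$ meets $B^n$. Let $\psi_i$ be the corresponding Hecke germs and put
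\[ S=\{(\cJ(g_im_\tau u))_i:u\in L_0\}=\{(\psi_{i*}q)_i:q\in Q_{j(\tau)}\}. \]
By Lemma \ref{CM-curve} this is a closed irreducible curve over $\Qa$. It satisfies (ii), because $g_im_\tau\in m_{\tau_i}L_0$.

Let $\Lambda$ be the single point $(m_\tau^{-1}g_i^{-1}t_{\tau_i})_i$, which is defined over $\Q(\tau)$. Then $(J(\tau_i))_i\in S\Lambda$. If $r$ fields occur, the product of these curves $S\Lambda$ is an irreducible variety over $\Qa$ of dimension $r$. By $j'$-genericity the image of the quadratic point under $J$ has transcendence degree $r$, so it is generic in this product.
\end{proof}

Now we transfer $\Lambda$ from $T$ to $V$.

\begin{proposition}\label{twist}
Let $T,H,\Lambda$ be as above. Let $V\subseteq\C^{3n}$ be defined by equations of degree at most $\delta$, and let $K$ be a countable field of definition of $V$ and $\Lambda$. Let $X$ be an atypical component of $V\cap T$ that meets $B^n$, and let $p$ be generic in $X$ over $K^{\alg}$.

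Then there is a closed subvariety $V^*\subseteq B^n$, defined over $K$ by equations of degree bounded in terms of $n$ and $\delta$, and an $H$-special point $q$ with $\pr_jq=\pr_jp$ which is $H$-atypical for $V^*$.
\end{proposition}
\begin{proof}
Write $p=q\ell$ with $q\in S$ and $\ell\in\Lambda$, and put $e=\td(\ell/K(q))$. Let $V^*$ be the closure of the set of points of $B^n$ over which the variety
\[ \{(q',\ell')\in B^n\times\Lambda:q'\ell'\in V\}\cong(V\cap B^n)\times\Lambda \]
has a fibre of dimension at least $e$. Then $V^*$ is defined over $K$, contains $q$, and has dimension at most $\dim V+\dim\Lambda-e$. It is the closure of a member of a constructible family depending only on $n$ and $\delta$, which gives the degree bound.

The locus of $q$ over $K^{\alg}$ lies in $V^*\cap S$. Hence
\begin{align*}
\dim_q(V^*\cap S)\ge\td(q/K)\ge\dim X-e&>\dim V+\dim\Lambda-e+\dim H-3n\\
&\ge\dim V^*+\dim H-3n .
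\end{align*}
By Proposition \ref{structure}(ii), this is \eqref{eq-atyp} for $q$ and $V^*$.
\end{proof}

\section{Ax--Schanuel for the $j$-function}

\begin{theorem}[{\cite[Theorem 1.3]{PT}}]\label{AS}
Let $F$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_r$ and constant field $F_0$. For $1\le i\le m$, let $z_i,j_i,j_i',j_i'',j_i'''\in F^\times$ satisfy \eqref{eq-ODE} and
\[ \partial_kj_i=j_i'\partial_kz_i,\quad\partial_kj_i'=j_i''\partial_kz_i,\quad\partial_kj_i''=j_i'''\partial_kz_i\qquad(1\le k\le r). \]
If the $j_i$ are non-constant and no two are modularly related, then
\[ \td\big((z_i,j_i,j_i',j_i'')_{i\le m}/F_0\big)\ge3m+\rk(\partial_kz_i). \]
\end{theorem}

Fix a type $H$ and a closed subvariety $V\subseteq B^n$. For $\emptyset\neq I\subsetneq\{1,\dots,n\}$ and $0\le e\le 3n$, let $V_{I,e}\subseteq B^I$ be the closure of the set of points over which $V$ has a non-empty fibre of dimension at least $e$. If it is non-empty, then
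\begin{equation}\label{eq-fibre} \dim V_{I,e}\le\dim V-e. \end{equation}
It is defined over any field of definition of $V$. The degrees of its equations are bounded in terms of $n$ and the degrees of those of $V$.

\begin{definition}
An $H$-atypical point $p$ for $V$ is \emph{primitive} if there are no $I,e$ as above such that $p_I$ is $H_I$-atypical for $V_{I,e}$.
\end{definition}

A primitive point can move along an algebraic one-parameter family of cosets only if a modular relation holds.

\begin{proposition}\label{path}
Let $a:(0,1)\to G^n$ and $z:(0,1)\to\h^n$ be real analytic, with $a$ semialgebraic and $z$ non-constant. Suppose that for each $t$ there is $h_t\in a(t)H\cap\Omega^n$ such that $h_t(0)=z(t)$ and $\cJ(h_t)$ is primitive. Then $\Phi_N(j(z_i(t)),j(z_k(t)))$ vanishes identically for some $N$ and some $i\neq k$.
\end{proposition}

The map $a$ may be constant, and no regularity of $t\mapsto h_t$ is assumed.

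\begin{proof}
Extend $a$ holomorphically to a small disc $D$ centred at $1/2$. Its coordinates are algebraic functions of $t$. The analytic set
\[ \{(t,h)\in D\times\Omega^n: h\in a(t)H,\ \cJ(h)\in V\} \]
has countably many irreducible components. So there are a component $\cA$ and an uncountable set $R\subseteq D\cap(0,1)$ such that, for $t\in R$, the fibre of $\cA$ over $t$ contains $h_t$ and has dimension greater than $\dim V+\dim H-3n$ there. Since $t$ is non-constant on $\cA$,
\[ \dim\cA>\dim V+\dim H-3n+1. \]

Regard $t$, $h$, $w=h(0)$ and $p=\cJ(h)$ as functions on $\cA$, and take transcendence degrees over $\C$. Let $I$ be the set of those $i$ for which $w_i$ is constant. The map $z$ is non-constant on $R$, so the complement $I'$ of $I$ is non-empty. A modular relation between two of the $j(w_i)$ with $i\in I'$ would hold at $z(t)$ for $t\in R$, and hence for all $t$. We therefore assume that there is none and seek a contradiction.

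Apply Theorem \ref{AS} in a chart of the smooth locus of $\cA$. It shows that the transcendence degree of $(w_{I'},J(w_{I'}))$ exceeds the rank of its differentials by at least $3|I'|$. Adjoining further functions cannot decrease this excess, because an algebraic dependence gives a linear dependence of differentials. By \eqref{eq-J} we have $\C(h,p)=\C(h,J(w))$. Therefore
\begin{equation}\label{eq-lower}
\td(t,h,p)\ge3|I'|+\dim\cA>\dim V+\dim H-3|I|+1.
\end{equation}

Put $e=\td(p/\C(p_I))$. We claim that
\begin{equation}\label{eq-upper}
\td(t,h_I)\le1+(\dim V-e)+\dim H_I-3|I|.
\end{equation}
For $I=\emptyset$ this says $e\le\dim V$, which is clear. Let $I\ne\emptyset$. The Zariski closure of $p(\cA)$ has generic fibre dimension $e$ over its image in $B^I$. So $p_I$ takes values in $V_{I,e}$.

Let $C$ be the Zariski closure of the curve $(t,a(t))$, and let $Z$ be the Zariski closure of the image of $\cA$ under $(t,a(t),h_I)$. Then $Z$ is irreducible. Since $w_I$ is constant, $p_I=\cJ(h_I)$ is given by regular algebraic functions of $h_I$. Hence the conditions $h_I\in a_IH_I$ and $\cJ(h_I)\in V_{I,e}$ hold on all of $Z$.

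Fix $t\in R$. By primitivity, the fibre of $Z\to C$ over $(t,a(t))$ has dimension at most $\dim V_{I,e}+\dim H_I-3|I|$ at the point $(h_t)_I$. This local dimension is at least $\dim Z-1$. Together with \eqref{eq-fibre}, this proves \eqref{eq-upper}.

Finally, $p_I$ is rational in $h_I$, and $h\in a(t)H$ gives $\td(h/\C(t,h_I))\le\dim H-\dim H_I$. So
\[ \td(t,h,p)\le\td(t,h_I)+\dim H-\dim H_I+e\le\dim V+\dim H-3|I|+1, \]
which contradicts \eqref{eq-lower}.
\end{proof}

\section{An o-minimal approach}

\begin{theorem}\label{counting}
For all $n,\delta\geq 1$ and $\varepsilon>0$ there is a constant $c=c(n,\delta,\varepsilon)$ with the following property. Let $V\subseteq B^n$ be defined over a countable field $K$ by equations of degree at most $\delta$. Let $p$ be $H$-special and $H$-atypical for $V$, for some type $H$, and put $y=\pr_jp$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
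\item $\Phi_N(y_i,y_k)=0$ for some $i\ne k$ and some $N\le c$.
\item There is a non-empty set $I$ such that
\[ [K(y_I):K]\le c\,\Delta(y_I)^\varepsilon, \]
and the coordinates of $y_I$ include a singular modulus or a modularly related pair.
\end{enumerate}
\end{theorem}

We use Pila's refinement of the Pila--Wilkie theorem. A \emph{block} is a connected definable set, regular at every point, which is contained in an everywhere regular semialgebraic set of the same dimension. A block is locally semialgebraic, so any two of its points are joined within it by a continuous semialgebraic path.

\begin{theorem}[{\cite[Theorem 3.6]{Pil11}}]\label{PW}
Let $(C_\theta)_\theta$ be a definable family and let $\varepsilon>0$. There are a constant $c$ and finitely many definable families of blocks $W_{\theta,\eta}\subseteq C_\theta$ with the following property. For every $\theta$ and $M\ge1$, the points of $C_\theta$ whose coordinates have degree at most $2$ and multiplicative height at most $M$ are covered by at most $cM^\varepsilon$ of the blocks $W_{\theta,\eta}$.
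\end{theorem}

\begin{proof}[Proof of Theorem \ref{counting}]
We use induction on $n$, and we may fix $H$. If $p$ is not primitive, apply the induction hypothesis to the relevant $p_I$ and $V_{I,e}$. So assume that $p$ is primitive, as it always is when $n=1$.

Since $H\neq G^n$, the coordinates of $y$ include a singular modulus or a modularly related pair. We show that either (i) holds, or (ii) holds with $I=\{1,\dots,n\}$. At the cost of a factor $2^n$, we may assume that $K$ contains the quadratic fields attached to the singular moduli among the $y_i$. Write $\Delta=\Delta(y)$.

\medskip
\noindent\textbf{Step 1. The conjugates lie on cosets of small height.}
For $\sigma\in\Aut(\C/K)$, choose $h^\sigma\in\Omega^n$ with $\cJ(h^\sigma)=\sigma p$ and $z^\sigma:=h^\sigma(0)\in\cF^n$. By Lemma \ref{invariance}, $\sigma p$ is primitive. We claim that
\begin{equation}\label{eq-coset} h^\sigma\in b^\sigma sH \end{equation}
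for some $s\in L_0^n$ independent of $\sigma$ and some $b^\sigma\in\GL_2(\C)^n$. Moreover, the real and imaginary parts of the entries of $b^\sigma$ have degree at most $2$ and multiplicative height at most $c_0\Delta^{c_0}$, with $c_0$ absolute.

Consider one $j$-block and fix an index $k$ in it. For $i$ in this $j$-block there is a Hecke germ $\psi_i$ with $\psi_{i*}p_k=p_i$. Let $g_i\in G_\Q$ correspond to $\psi_i^\sigma$ and send $z_k^\sigma$ to $z_i^\sigma$. Then $h_i^\sigma=g_ih_k^\sigma$.

Suppose first that $y_k$ is not a singular modulus. Then the $j$-block is unmarked and $g_i$ has level at most $\Delta$. Take $s_i=1$, and let $b_i^\sigma$ be a primitive integer matrix of $g_i$. Lemma \ref{entries} bounds its height.

Now suppose that $y_k$ is a singular modulus. The level of $\psi_i$ need not be bounded in terms of $\Delta$, and $s$ will account for this. The representatives in $\cF$ of $y_i$ and $y_k$ lie in one quadratic field and have height polynomial in $\Delta$. So they are related by a rational affine map of height polynomial in $\Delta$. This gives a Hecke germ $\varphi_i$ at $y_k$, with $\varphi_i(y_k)=y_i$, whose level is polynomial in $\Delta$.

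Put $\lambda_i=\psi_i'(y_k)/\varphi_i'(y_k)$ and $s_i=[\lambda_i]$. The number $\lambda_i$ is a ratio of derivatives of two elements of $G_\Q$ at a quadratic point, so it lies in $K$. Put $\tau=z_k^\sigma$, and let $f_i\in G_\Q$ correspond to $\varphi_i^\sigma$ and send $\tau$ to $z_i^\sigma$. Then $f_i^{-1}g_i$ fixes $\tau$ and $\bar\tau$, and its derivative at $\tau$ is $\sigma\lambda_i=\lambda_i$. Hence $g_im_\tau=f_im_\tau s_i$, and
\[ h_i^\sigma=(f_im_\tau)\,s_i\,(m_\tau^{-1}h_k^\sigma). \]
The last factor does not depend on $i$. If the $j$-block is marked, it lies in $L_0$ by Lemma \ref{CM-curve}. Take $b_i^\sigma=f_im_\tau$, with $f_i$ written as a primitive integer matrix. Lemma \ref{entries} again bounds the height, and the claim follows.

\medskip
\noindent\textbf{Step 2. The exceptional set.}
Let $\theta=(V,s)$ range over all pairs consisting of a subvariety of $B^n$ given by equations of degree at most $\delta$ and an element of $L_0^n$. We parametrise $V$ by the coefficients of a fixed number of equations. Put
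\begin{multline*}
\cZ=\{(\theta,b,z): b\in\GL_2(\C)^n,\ z\in\cF^n,\text{ and there is }h\in bsH\cap\Omega^n\\
\text{such that }h(0)=z\text{ and }\cJ(h)\text{ is primitive for }V\}.
\end{multline*}
Local dimension and closure are definable in families, and $J$ is definable near $\cF$. So $\cZ$ is definable, and it depends only on $n$, $\delta$ and $H$.

Let $E_1$ be the set of those $z$ that are non-isolated points of some fibre $\cZ_{\theta,b}$. The triples in which $z$ is isolated in $\cZ_{\theta,b}$ form a definable set with finite fibres over $(\theta,b)$. This set is a finite union of graphs of analytic maps $\zeta:C\to\cF^n$ on analytic cells $C$.

Apply Theorem \ref{PW} to each family $(C_\theta)_\theta$, with exponent $\varepsilon/c_0$. Let $E_2$ be the set of values $\zeta(\theta,b)$ for which $b$ lies in one of the resulting blocks $W_{\theta,\eta}$ on which $\zeta(\theta,\cdot)$ is non-constant. The set $E=E_1\cup E_2$ is definable.

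We claim that for each $z\in E$, two coordinates of $j(z)$ are modularly related. It suffices to find a path as in Proposition \ref{path} with $z(t)\to z$ as $t\to0$.

For $z\in E_1$, curve selection gives such a path with $a(t)=bs$ constant. For $z=\zeta(\theta,b)\in E_2$, join $b$ by a semialgebraic path $b(t)$ in the block to a point where $\zeta$ takes another value. This path is piecewise analytic. Take the first open piece on which $\zeta$ is non-constant, and put $a(t)=b(t)s$ there. By continuity, $\zeta$ tends to $z$ at the initial end of this piece. This proves the claim.

Decompose $E$ into finitely many analytic cells. By the Baire category theorem and analytic continuation, a single modular relation holds on the whole of each cell. So there is $N_0=N_0(n,\delta,\varepsilon)$ such that every $z\in E$ satisfies $\Phi_N(j(z_i),j(z_k))=0$ for some $i\neq k$ and $N\le N_0$.

\medskip
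\noindent\textbf{Step 3. Counting.}
Suppose that $y$ satisfies none of these finitely many relations. Then neither does any $\sigma y=j(z^\sigma)$, so $z^\sigma\notin E$.

Take $\theta=(V,s)$ with $s$ from Step 1. By \eqref{eq-coset}, $(\theta,b^\sigma,z^\sigma)\in\cZ$. Since $z^\sigma\notin E_1$, we have $z^\sigma=\zeta(\theta,b^\sigma)$ for one of the maps $\zeta:C\to\cF^n$. The points $b^\sigma$ assigned to this $\zeta$ are covered by $O(\Delta^\varepsilon)$ blocks in $C_\theta$. Since $z^\sigma\notin E_2$, the map $\zeta(\theta,\cdot)$ is constant on each of these blocks that contains such a point.

Hence there are only $O(\Delta^\varepsilon)$ distinct points $\sigma y$. As $K$ is countable, $y$ is algebraic over $K$, and the number of these points is $[K(y):K]$. The implied constant depends only on $n$, $\delta$ and $\varepsilon$.
\end{proof}

\section{Functional and tame Modular Zilber--Pink with Derivatives}

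\begin{proof}[Proof of Theorem \ref{functional}]
The hypotheses imply that $X$ meets $B^n$. Choose $K$ and $p$ as in Proposition \ref{twist}, and apply Theorem \ref{counting} to $q$ and $V^*$ with $\varepsilon=1$. Each coordinate of $y=\pr_jp$ is transcendental over $K$, so alternative (ii) is impossible. Hence $\Phi_N(y_i,y_k)=0$, with $N$ bounded in terms of $n$ and $\delta$. As $p$ is generic, this equation holds on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Include the hyperplanes $y_i=0$ and $y_i=1728$ in $\Sigma$. We may then assume that $X$ meets $B^n$. By Proposition \ref{structure}, $\Lambda$ is defined over an extension $K'$ of $K$ of degree at most $2^n$. Let $p$ be generic in $X$ over $K^{\alg}$ and put $y=\pr_jp$. An algebraic coordinate of $y$ is constant on $X$, so the coordinates of $y$ form an $A$-tame set.

Let $c_1\geq1$ be the constant of Lemma \ref{LGO} for $K$ and $A$. Apply Proposition \ref{twist} and Theorem \ref{counting} over $K'$, with $\varepsilon=1/(2c_1)$. Alternative (i) gives a modular relation of bounded level. In alternative (ii),
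\[ \Delta(y_I)\le c_1\big(2^n[K'(y_I):K']\big)^{c_1}\le c_1(2^nc)^{c_1}\Delta(y_I)^{1/2}. \]
So $\Delta(y_I)$ is bounded. Then some $y_i$ is a singular modulus of bounded discriminant, or two coordinates satisfy a modular relation of bounded level.

All these bounds depend only on $K$, $n$, $\delta$ and $A$. Thus $y$ lies on one of finitely many $j$-special hypersurfaces, and so does $\pr_jX$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-classes}]
Let $y_i,y_k$, with $i\neq k$, be constant, algebraic, modularly related, and not singular moduli. Then $y_i$ satisfies (c) or (d). By Lemma \ref{tame-examples}, $X$ is $A$-tame with $A$ depending only on $\Xi$ and $M$.
\end{proof}

\begin{remark}\label{to-MZPD}
Let $J(z)$ lie on an atypical component $X$ of $V\cap T$. If some $j(z_i)$ is $0$ or $1728$, then $j(z)$ lies on one of $2n$ fixed $j$-special hyperplanes. Otherwise $X$ is non-degenerate, and it is $A$-tame as soon as $\{j(z_1),\dots,j(z_n)\}$ is. So Theorem \ref{main} gives the conclusion of Conjecture \ref{MZPD} for all points $J(z)$ for which this set is $A$-tame and $T$ is $j'$-generic.
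\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-full}]
Part (ii) follows from Remark \ref{to-MZPD}.

For (i), we may assume that none of the given plane curves is $j$-special, since otherwise there is nothing to prove. By Andr\'e's theorem \cite{And}, each then contains finitely many pairs of singular moduli. A $J$-special variety that is not $j'$-generic has two constant coordinates, so this disposes of all such varieties.

A curve not defined over $\Qa$ has finitely many algebraic points. On a curve over $\Qa$ with different degrees in the two variables, the points with $\Phi_N=0$ have height $O(\log 2N)$ by \cite[Theorem 1.1]{Hab}. By Lemma \ref{tame-examples}, there is a single $A$ such that the coordinates of every point of $\pr_jV$ form an $A$-tame set. Now apply Remark \ref{to-MZPD}.
\end{proof}

\section{Varieties of dimension at most three}

\subsection{A height bound}

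The \emph{Hecke jet} of a Hecke germ $\psi$ at $y$ is the point
\[ (y_1,y_2,\alpha,\beta)=(y,\psi(y),\psi'(y),\psi''(y))\in Y^2\times\C^\times\times\C . \]
Its level is that of $\psi$. The next proof studies the places at which a point is close to a cusp by means of the Tate parametrisation, as Daw and Orr do in \cite{DO}. Here no $G$-function argument is needed.

\begin{proposition}\label{height}
Let $C\subseteq Y^2\times\C^\times\times\C$ be an irreducible curve over $\Qa$ on which $y_1$ and $y_2$ are non-constant and not modularly related. There is a constant $c_C$ such that every algebraic Hecke jet of level $N$ on $C$ satisfies $\hgt y_1\le c_C\log 2N$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. Branches at infinity.}
Put $y_1=t^{-e}$ with $e$ sufficiently divisible. Over a suitable number field $F$, the finitely many branches of $C$ at $y_1=\infty$ are given by Laurent series $y_2,\alpha,\beta\in F((t^6))$.

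By Eisenstein's theorem \cite[\S11.4]{BG}, these series converge on a punctured disc $0<|t|_v<r_v$ at every place $v$ of $F$. For almost all $v$ they have $v$-integral coefficients, and we may take $r_v=1$.

After shrinking finitely many $r_v$, every point of $C(F_v^{\alg})$ with $|y_1|_v>r_v^{-e}$ is a value of one of the branches. To see this, take a primitive element of $F(C)/F(y_1)$. Specialise the factorisation of its minimal polynomial over $F((t))$, together with the expressions of $y_2,\alpha,\beta$ in terms of it. The finitely many denominators in $F[y_1]$ that occur do not vanish in the given range.

Conjugates of Hecke jets are Hecke jets of the same level. So it suffices to prove two assertions for each branch, after again shrinking finitely many $r_v$. At a finite place, the punctured disc contains no Hecke jet. At an archimedean place, a Hecke jet of level $N$ in it has $|t|_v\gg1/N$. Summing $\log\max(1,|y_1|_v)$ over all places then gives the result.

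\medskip
\noindent\textbf{Step 2. Finite places.}
Let $\mathsf j(q)=q^{-1}+744+\cdots$ and $\vartheta=q\,d/dq$. Inverting $y=\mathsf j(q)$, we can write
\[ \vartheta^2\mathsf j/(\vartheta\mathsf j)^2=W(y)\in y^{-1}\Z[[y^{-1}]]. \]
The polynomial $\Phi_N(\mathsf j(u^N),X)$ is a product of factors $X-\mathsf j(\zeta u^{a^2})$, with $a\mid N$ and $\zeta^N=1$. This is an identity of series with integral coefficients, so it holds $v$-adically for $0<|u|_v<1$.

Take a Hecke jet with $|y_1|_v>1$, coming from a germ $\psi$, and write $y_1=\mathsf j(q_1)$. The factorisation gives an identity of formal series in $x$,
\[ \psi\big(\mathsf j(q_1\exp x)\big)=\mathsf j\big(q_2\exp(\rho x)\big), \]
with $\rho\in\Q$ and $0<|q_2|_v<1$. Hence $|y_2|_v>1$. Differentiating twice and eliminating $\rho$, we find that
\[ \Theta:=\beta+\alpha W(y_1)-\alpha^2W(y_2) \]
vanishes at the Hecke jet. This equation does not involve $N$.

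Suppose that $y_2$ has a pole at $t=0$, or that $|y_2(0)|_v>1$. Then $\Theta$ is a $v$-adically convergent Laurent series in $t$, and we claim that it is non-zero. The $q_i$ with $y_i=\mathsf j(q_i)$ are now series in $t$. Choose primitives $z_i$ of their logarithmic derivatives in $F_v^{\alg}((t))(\log t)$. Equation \eqref{eq-ODE} is invariant under scaling of the variable, so Theorem \ref{AS} applies to the elements $z_i,\mathsf j(q_i),\vartheta\mathsf j(q_i),\vartheta^2\mathsf j(q_i)$ for $i=1,2$. These eight elements have transcendence degree at least $7$, while $y_1,y_2,\alpha,\beta$ have transcendence degree $1$. So $W(y_1)$ and $W(y_2)$ are algebraically independent over the function field of $C$, and $\Theta\neq0$.

If $y_2$ has a pole at $0$, then $\Theta\in F((t))$ does not depend on $v$. For almost all $v$ it has $v$-integral coefficients and a unit leading coefficient, so it has no zero with $0<|t|_v<1$. At each remaining place it has no zero in some smaller punctured disc.

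If $y_2$ has no pole at $0$, then for almost all $v$ we have $|y_2|_v\le1$ on $|t|_v<1$, which excludes Hecke jets. At a remaining place with $|y_2(0)|_v\le1$, the same holds on a smaller disc. At a remaining place with $|y_2(0)|_v>1$, the series $\Theta$ has no zero in some smaller punctured disc.

\medskip
\noindent\textbf{Step 3. Archimedean places.}
For small $t\neq0$ choose $z_i(t)\in\h$ with $j(z_i)=y_i$ as follows. If $y_i$ has a pole at $0$, take $z_i=\log q_i/(2\pi\sqrt{-1})$, which is defined up to an integer. Otherwise take a holomorphic lift, which exists because $y_2-y_2(0)$ vanishes to an order divisible by $6$. In both cases $j'(z_i)$ and $j''(z_i)$ are meromorphic functions of $t$ near $0$. Also $\im (z_1)\im (z_2)\to\infty$ as $t\to0$. Put
\[ \Theta=\beta+\alpha\frac{j''(z_1)}{j'(z_1)^2}-\alpha^2\frac{j''(z_2)}{j'(z_2)^2},\qquad \Upsilon=\frac{\Theta^2\,j'(z_1)\,j'(z_2)}{\alpha^3}. \]
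By Theorem \ref{AS}, as in Step 2, the meromorphic function $\Upsilon$ is not identically zero.

At a Hecke jet we have $\psi\circ j=j\circ g$ and $gz_1=z_2$, for an integer matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $N$. Differentiating twice gives
\[ g'(z_1)=\frac{\alpha\, j'(z_1)}{j'(z_2)},\qquad g''(z_1)=\frac{\Theta\, j'(z_1)^2}{j'(z_2)}. \]
Since $g''^2/g'^3=4c^2/N$, Lemma \ref{entries} yields
\[ 0\le\Upsilon(t)=\frac{4c^2}{N}\le\frac4{\im(z_1)\im(z_2)}. \]
If $\Upsilon$ does not vanish at $0$, this is impossible for small $t$. If it vanishes at $0$, then $0<|\Upsilon(t)|\ll|t|$ for small $t\neq0$. So the integer $c$ is non-zero, and $|t|\gg1/N$.
\end{proof}

\subsection{Tameness of $J$-points}

\begin{proposition}\label{pairs}
Let $V\subseteq\C^6$ be defined over a finitely generated field $K$, with $\dim V\le3$. There is $A\geq1$ with the following property. If $J(z_1,z_2)\in V$ and the numbers $z_1,j'(z_1),j''(z_1)$ are algebraically independent over $K$, then $\{j(z_1),j(z_2)\}$ is $A$-tame.
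\end{proposition}
\begin{proof}
For $P=(y_1,y_2,\alpha,\beta)\in Y^2\times\C^\times\times\C$ and $\ell\in L$, let $R_{P,\ell}\subseteq B^2$ be the graph of the map
\[ B_{y_1}\to B_{y_2},\qquad(y_1,u,w)\mapsto(y_2,\alpha u,\beta u^2+\alpha w)\,\ell . \]
It is a closed irreducible surface, and it determines $(P,\ell)$. Indeed, identify both fibres with $L$ through the base points $(y_i,1,0)$. The map becomes $x\mapsto\mu x\ell$, where $\mu\in L$ has derivatives $\alpha,\beta$ at $0$, and $L$ has trivial centre.

Outside a finite set of values of $y_1$, the fibre of $V$ over $y_1$ has dimension at most $2$. It then contains finitely many of these surfaces. So, away from those values, the Zariski closed set $\{(P,\ell):R_{P,\ell}\subseteq V\}$ has dimension at most $1$. By Lemma \ref{tame-examples}(ii), we may discard the exceptional values.

Now take $z_1,z_2$ as in the statement. We may assume that $j(z_1)$ and $j(z_2)$ are algebraic, are not singular moduli, and that $z_2=gz_1$ with $g\in G_\Q$. Let $\psi$ be the corresponding Hecke germ and $P$ its Hecke jet, which is algebraic. By \eqref{eq-J},
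\[ J(z_2)=\psi_*J(z_1)\cdot\ell,\qquad\ell=t_{z_1}^{-1}g^{-1}t_{z_2}. \]
So $J(z_1,z_2)$ lies on the surface $R_{P,\ell}$, which is defined over $K(z_1)^{\alg}$. By hypothesis it is a generic point of this surface over that field. Hence $R_{P,\ell}\subseteq V$.

The Zariski closure of the set of points $P$ obtained in this way is therefore a finite union of points and irreducible curves over $\Qa$. A component on which $y_1$ or $y_2$ is constant is covered by Lemma \ref{tame-examples}(ii). On a component where a modular relation holds, $N(y_1,y_2)$ is constant. The remaining components are covered by Proposition \ref{height} and Lemma \ref{tame-examples}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threefolds}]
Let $K$ be a finitely generated field of definition of $V$. Call a non-quadratic $z\in\h$ \emph{exceptional} if $j(z)$ is algebraic and $z,j'(z),j''(z)$ are algebraically dependent over $K$. If $m$ exceptional points lie in distinct $\GL_2^+(\Q)$-orbits, then Conjecture \ref{period} gives $3m\le\td(K/\Q)+2m$. So the exceptional points lie in finitely many orbits.

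Apply Lemma \ref{tame-examples}(ii) to these orbits. Apply Proposition \ref{pairs} to the closure of each projection of $V$ to two factors. We obtain a single $A$ such that $\{j(z_1),\dots,j(z_n)\}$ is $A$-tame whenever $J(z)\in V$. Conjecture \ref{period} also implies that every $J$-special variety is $j'$-generic. The theorem now follows from Remark \ref{to-MZPD}.
\end{proof}

\begin{thebibliography}{BCFN21}

\bibitem[Abr96]{Abr} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Int. Math. Res. Not. (1996), no.~20, 1005--1011.

\bibitem[And98]{And} Y.~Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. 505 (1998), 203--208.

\bibitem[Asl21]{Asl21} V.~Aslanyan, \emph{Some remarks on atypical intersections}, Proc. Amer. Math. Soc. 149 (2021); arXiv:1905.00827.

\bibitem[Asl22]{Asl22} V.~Aslanyan, \emph{Weak Modular Zilber--Pink with Derivatives}, Math. Ann. 383 (2022); arXiv:1803.05895.

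\bibitem[Asl24]{Asl24} V.~Aslanyan, \emph{The existential closedness and Zilber--Pink conjectures}, Model Theory 3 (2024), no.~2; arXiv:2403.09304.

\bibitem[AEF25]{AEF} V.~Aslanyan, S.~Eterovi\'c and G.~Fowler, \emph{Modular Zilber--Pink for geometrically generic varieties}, arXiv:2509.03160.

\bibitem[BCFN21]{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[BG06]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[Chu84]{Chu} G.~V.~Chudnovsky, \emph{Contributions to the Theory of Transcendental Numbers}, Amer. Math. Soc., 1984.

\bibitem[DO22]{DO} C.~Daw and M.~Orr, \emph{Zilber--Pink in a product of modular curves assuming multiplicative degeneration}, arXiv:2208.06338.

\bibitem[DM94]{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

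\bibitem[Ete22]{Ete} S.~Eterovi\'c, \emph{Generic solutions of equations involving the modular $j$-function}, arXiv:2209.12192.

\bibitem[GR14]{GR} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014), 343--403.

\bibitem[Hab10]{Hab} P.~Habegger, \emph{Weakly bounded height on modular curves}, Acta Math. Vietnam. 35 (2010), 43--69.

\bibitem[HP12]{HP12} P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. 148 (2012), 1--27.

\bibitem[HP16]{HP16} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 813--858.

\bibitem[Mah69]{Mah} K.~Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. 10 (1969), 445--450.

\bibitem[Mas75]{Mas} D.~Masser, \emph{Elliptic Functions and Transcendence}, Lecture Notes in Math. 437, Springer, 1975.

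\bibitem[MW90]{MW} D.~Masser and G.~W\"ustholz, \emph{Estimating isogenies on elliptic curves}, Invent. Math. 100 (1990), 1--24.

\bibitem[Pap26]{Pap} G.~Papas, \emph{The Zilber--Pink conjecture for curves in $Y(1)^3$}, arXiv:2611.39180.

\bibitem[Pil11]{Pil11} J.~Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. 173 (2011), 1779--1840.

\bibitem[Pil17]{Pil17} J.~Pila, \emph{On a modular Fermat equation}, Comment. Math. Helv. 92 (2017), 85--103.

\bibitem[PS21]{PS} J.~Pila and T.~Scanlon, \emph{Effective transcendental Zilber--Pink for variations of Hodge structures}, arXiv:2105.05845.

\bibitem[PT16]{PT} J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. 165 (2016), 2587--2605.

\bibitem[Spe19]{Spe} H.~Spence, \emph{A modular Andr\'e--Oort statement with derivatives}, Proc. Edinb. Math. Soc. 62 (2019); arXiv:1702.08403.

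\bibitem[Wan26]{Wan} Z.~Wang, \emph{Degrees and intersections of CM elliptic period fields over the field of Gamma values}, arXiv:2612.32259.

\bibitem[Xia26]{Xia} Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

\end{thebibliography}

\end{document}
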